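\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\BK}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact planar solution of the adjoint sector\\[3pt] of matrix quantum mechanics}

\bigskip
{\bf Abstract}
\end{center}

We compute the planar mixed traces of the continuous chain of matrices (matrix quantum mechanics) with a cubic or quartic potential. They are governed by the integral equation of Marchesini and Onofri, which we solve in closed form: each level comes with its own elliptic curve, and is fixed by one period condition on that curve. This gives the planar propagator and all time-ordered single traces of the quartic matrix oscillator, at every positive coupling. For the cubic potential near its $c=1$ critical point, we prove the Regge law with an exponentially small error, and we derive its crossover to long strings.

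\section{Introduction}

In their paper on planar diagrams \cite{BIPZ}, Br\'ezin, Itzykson, Parisi and Zuber treated two models: the integral over one hermitian matrix, and the quantum mechanics of one hermitian matrix,
\begin{equation}\label{model}
Z=\int D[M(t)]\;\exp\Big(-\frac NT\int dt\,\tr\big[\tfrac12\dot M^2+V(M)\big]\Big).
\end{equation}
The second model counts discrete surfaces drawn on a line. Its $U(N)$ invariant states are free fermions, and this gives the sum of its planar vacuum diagrams.

The model \eqref{model} is also the limit of a long chain of matrices. Eynard and Prats Ferrer \cite{EPF} solved the finite chain to all genera, as far as the free energy and the resolvents of the first matrix are concerned. They ended with two questions: the mixed traces, and the continuous chain. Mixed traces have been studied for two matrices in \cite{EO} and for finite chains in \cite{OV}. For the continuous chain they are the quantities
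\begin{equation}\label{mixed}
\BK{\frac TN\tr M(t_1)M(t_2)\cdots M(t_r)},
\end{equation}
and the first nontrivial one is the propagator.

Free fermions do not compute \eqref{mixed}, because the intermediate states are in the adjoint representation. Marchesini and Onofri \cite{MO} found in 1980 that the large $N$ energies $\lambda$ of those states obey
\begin{equation}\label{MO}
\pv\int\rho(x')\,\frac{\phi(x)-\phi(x')}{(x-x')^2}\,dx'=\lambda\,\phi(x),
\qquad \rho=\frac1\pi\sqrt{2(E-V)},
\end{equation}
where $E$ is the Fermi energy. The same states describe vortex pairs on the random surface \cite{GK,BK} and folded strings in two dimensions \cite{Mal}.

For anharmonic potentials, \eqref{MO} has been treated numerically, perturbatively and by the WKB approximation \cite{MO,KLM,KLMY}, and the propagator has been bounded by bootstrap methods \cite{CGLYZ}. The closest exact result is due to Fidkowski \cite{Fid}, who solved the equation for the inverted harmonic potential. Recently, Klebanov, Lin and Meshcheriakov \cite{KLM} found by semiclassical and numerical methods that the critical spectrum follows a Regge law. They expected the corrections to be exponentially small, and the scattering phase of \cite{Mal,Fid} to govern the end of the Regge regime.

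\medskip

Here we solve \eqref{MO} exactly for potentials of degree $3$ and $4$. Let $\nu(h)$ be the density of one-fermion levels. Each adjoint level corresponds to a real number $\eps$ such that
\begin{equation}
\int^E\frac{\nu(h)\,dh}{\eps+i0-h}\quad\text{is a period of}\quad\frac{dz}{\sqrt{2(V(z)-\eps)}}\,,
\end{equation}
and its energy, eigenfunction and norm are explicit in terms of $\eps$ (theorem \ref{main}). For the potential $gx^4$, for instance, the energies are elementary functions of the roots of $\cos L\cosh L=1$. We also prove both expectations of \cite{KLM} for the cubic potential.

The method is to find a compact operator which commutes with \eqref{MO}, in the spirit of Slepian and Pollak \cite{SP}. Ours is the matrix $P^2/2+V(M)$, without a trace, with the singlet projected out. The restriction to degree at most $4$ is the one under which the classical Calogero and matrix systems are known to be integrable \cite{Ino,BCR}. The eigenfunctions turn out to have the same shape as those of \cite{Fid}.

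\bigskip
\noindent{\bf Outline of the article:}
\begin{itemize}
\item Section \ref{Not} defines the model and the operators that we use.
\item In section \ref{Eq} we find the commuting operator, prove that \eqref{MO} gives the large $N$ limit of the mixed traces, and reduce it to a differential equation.
\item In section \ref{AG} we compute the monodromy of that differential equation.
\item Section \ref{Sol} contains the solution.
\item Section \ref{Quartic} gives the levels and correlation functions of the quartic oscillator.
\item Section \ref{Cubic} treats the cubic potential and its critical point.
\item Section \ref{Concl} lists what remains open.
\end{itemize}

\section{Notations and Definitions}\label{Not}

\subsection{The continuous chain}

Let $\cV$ be a smooth real function, polynomial outside a compact set and tending to $+\infty$. Fix $T>0$ and put $\hbar=T/N$. Expectation values are taken in the ground state $\Psi_0$ of
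\[
\cH=-\frac\hbar2\nabla^2+\frac1\hbar\tr\cV(M),
\]
in Euclidean time. We subtract a constant so that $\cH\Psi_0=0$.

The one-particle energy is $h(x,\xi)=\xi^2/2+\cV(x)$. The Fermi sea is $D=\{h\le E\}$, where $E$ is chosen so that $D$ has area $2\pi T$. Its projection is $J=\{\cV\le E\}$, and the density $\rho=\pi^{-1}\sqrt{2(E-\cV)}$ on $J$ has mass $T$.

\medskip
\noindent{\bf Hypothesis.} {\it Near $J$, the function $\cV$ equals a polynomial $V$ of degree $3$ or $4$, and $Q=2(V-E)$ has simple roots.}

\medskip
Thus $J$ consists of one or two intervals. If $V$ is confining we take $\cV=V$. Otherwise $\cV$ is a regularization of $V$ in the forbidden region, and our results do not depend on it. We set
\[
s(x)=V''(x)/12 .
\]
The key property of polynomials of degree at most $4$ is the identity
\begin{equation}\label{EM}
\frac{V'(z)+V'(x)}{z-x}-\frac{2\,(V(z)-V(x))}{(z-x)^2}=2s(z)-2s(x),
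\end{equation}
which one checks on monomials.

\subsection{Cauchy transforms and operators}

Let $\cO$ be the space of functions holomorphic near $J$, and write $\BK{\phi,\chi}=\int_J\rho\,\phi\chi$. Let $y$ be the square root of $Q$, defined near $J$ with a cut on $J$, such that $y(x\pm i0)=\pm i\pi\rho(x)$. For $\phi\in\cO$ the Plemelj formula gives
\begin{equation}
F_\phi(z):=\int_J\frac{\rho(x)\phi(x)}{z-x}\,dx=B\phi(z)-y(z)\phi(z),
\end{equation}
where $B\phi\in\cO$ is the principal value of the integral. The operator $B$ is antisymmetric. By Liouville's theorem we have the following rule:
\begin{quote}
(L)\quad If $b,\phi\in\cO$, and $b-y\phi$ extends holomorphically to $\C\setminus J$ and vanishes at $\infty$, then $b=B\phi$.
\end{quote}
The resolvent is $W=F_1$, and we put $Y=B1=W+y$. Divided differences are written $\phi[x,x']$ and $\phi[x,x,x']$. The operator in \eqref{MO} is
\begin{equation}\label{H}
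H\phi=Y\phi'-\int_J\rho(x')\,\phi[x,x,x']\,dx'=(B\phi)'-Y'\phi .
\end{equation}
It preserves $\cO$, and
\[
\BK{\chi,H\phi}=\frac12\iint\rho(x)\rho(x')\,\chi[x,x']\,\phi[x,x']\,dx\,dx' .
\]
So $H$ is symmetric and nonnegative, and its kernel is the constants. Finally, let
\begin{equation}
A\phi=YB\phi-B(Y\phi)=\int_J\rho(x')\,Y[x,x']\,\phi(x')\,dx',
\end{equation}
and let $A_0$ be the compression of $A$ to the subspace $1^\perp\subset L^2(\rho)$.

\section{The planar equation and its conserved quantity}\label{Eq}

\subsection{Commutation relations}

\begin{lemma}\label{comm}
On $\cO$ we have
\begin{equation}
B^2=Q+A,\qquad [H,B]=V',\qquad [H,A]\phi=2s\BK{1,\phi}-2\BK{s,\phi}.
\end{equation}
In particular $H$ commutes with $A_0$ on $\cO\cap1^\perp$.
\end{lemma}

\begin{proof}
Let $b=B\phi$. We have $WF_\phi=Yb+Q\phi-y\,(b+Y\phi)$. Rule (L) gives the first relation, which is the classical Poincar\'e--Bertrand formula. Next, since $yy'=V'$,
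\[
WF_\phi'-F_{Y\phi}'=\big[Yb'-(B(Y\phi))'+Q\phi'+V'\phi\big]-y\,H\phi .
\]
By (L) the bracket is $BH\phi$. On the other hand, the first relation gives
\[
HB\phi=(B^2\phi)'-Y'b=Yb'-(B(Y\phi))'+Q\phi'+2V'\phi .
\]
This proves the second relation. Therefore $[H,A]=V'B+BV'-[H,Q]$. With respect to $\rho$, the kernel of $B$ is $1/(x-x')$ and that of $[H,Q]$ is $(Q(x)-Q(x'))/(x-x')^2$. By \eqref{EM}, the kernel of $[H,A]$ is $2s(x)-2s(x')$.
\end{proof}

\subsection{A common basis}

\begin{proposition}\label{basis}
The space $1^\perp$ has an orthogonal basis of real functions $\phi\in\cO$ with
\begin{equation}\label{joint}
H\phi=\lambda\phi,\qquad A\phi=\kappa\phi+\alpha,\qquad\lambda>0,\quad\kappa\ne0,
\end{equation}
where $\lambda,\kappa,\alpha$ are real constants. In particular $H$ is essentially self-adjoint on $\cO$.
\end{proposition}

\begin{proof}
The operator $A_0$ is compact and self-adjoint. We claim that it is injective. Suppose that $0\neq\phi\in L^2(\rho)$ and that $A\phi=\alpha$ is constant. Near $J$ this reads $YF_\phi-F_{Y\phi}=\alpha$, that is
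\[
y=(\alpha+F_{Y\phi}-WF_\phi)/F_\phi .
\]
Hence $y$ extends to a meromorphic square root of $Q$ on $\C\setminus J$. The roots of $Q$ are simple, so they all lie in $J$, and $J$ has two intervals. But a square root of $Q$ which is holomorphic in the upper half plane has imaginary parts of opposite signs on these two intervals. This contradicts the definition of $y$.

Thus the eigenspaces of $A_0$ are finite dimensional and span $1^\perp$. They lie in $\cO$, since the kernel of $A$ is holomorphic. By lemma \ref{comm}, $H$ acts on each of them as a symmetric matrix, which we diagonalize.
\end{proof}

We write $\kappa=2(E-\eps)$. A pair $(\eps,\lambda)$ for which \eqref{joint} has a nonzero solution in $\cO\cap1^\perp$ is called a {\it level}. Note that $\eps$ is an eigenvalue of the compression of $-B^2/2+V=E-A/2$.

\subsection{Planar limit}

Equation \eqref{MO} was derived in \cite{MO}. We prove the form of it that we need.

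\begin{proposition}\label{planar}
For continuous functions $f_i$ of polynomial growth and $t_1\ge\dots\ge t_r$,
\begin{equation}
\lim_{N\to\infty}\BK{\hbar\tr f_1(M(t_1))\cdots f_r(M(t_r))}
=\BK{1,\,f_1e^{-(t_1-t_2)H}f_2\cdots e^{-(t_{r-1}-t_r)H}f_r}.
\end{equation}
\end{proposition}

\begin{proof}
The ground state is positive, hence invariant. The eigenvalues $x_i$ of $M$ are distributed as $N$ fermions in the lowest states $\psi_j$ of $-\frac{\hbar^2}2\partial^2+\cV$, and the two systems have the same kinetic energy \cite{BIPZ}. We use the following standard consequences of the phase space Weyl law and of Agmon's estimates \cite{DS}. The mean of $\rho_N=\hbar\sum_i\delta_{x_i}$ tends weakly to $\rho$, each of its moments stays bounded, and
\[
\hbar\sum_j\|\hbar\psi_j'\|^2\longrightarrow\iint_D\xi^2\,\frac{dx\,d\xi}{2\pi}=-\frac13\BK{1,Q}.
\]
Since the $x_i$ form a determinantal process, $\int f\,d\rho_N$ has variance $O(1/N)$ for bounded $f$. So $\rho_N\to\rho$ in probability. By H\"older's inequality we may assume that the $f_i$ are bounded.

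Put $v_i=\hbar\,\partial_{x_i}\log\Psi_0$, and extend $Y$ from $J$ to a smooth function with compact support. Then $\BK{\hbar\sum v_i^2}\to-\frac13\BK{1,Q}$. Integration by parts in $M$ gives
\[
2\BK{\hbar\sum_i v_iY(x_i)}=-\BK{\hbar^2\sum_{i,j}Y[x_i,x_j]}\longrightarrow-\BK{1,A1}=-2\BK{Y,Y}.
\]
The relation $B^2=Q+A$, tested on $1$, gives $\BK{1,Q}=-3\BK{Y,Y}$. Hence
\begin{equation}\label{drift}
\BK{\hbar\sum_i\big(v_i+Y(x_i)\big)^2}\longrightarrow(1-2+1)\BK{Y,Y}=0 .
\end{equation}

Consider matrix valued wave functions $\Xi$, with squared norm $\int\hbar\tr\Xi^*\Xi\,dM$, and put $\iota f=f(M)\Psi_0$. For bounded continuous $f$ we have $\|\iota f\|\to\|f\|_{L^2(\rho)}$. Let $\phi$ be $1$ or an eigenfunction from proposition \ref{basis}, extended smoothly with compact support. The matrix $\Psi_0^{-1}\cH\,\iota\phi$ is diagonal in the eigenbasis of $M$, with entries
\[
-v_i\,\phi'(x_i)-\hbar\sum_j\phi[x_i,x_i,x_j].
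\]
By \eqref{H} and \eqref{drift}, $\|(\cH-\lambda)\iota\phi\|\to0$. Since $\cH\ge0$, it follows that $\|e^{-t\cH}\iota\phi-e^{-t\lambda}\iota\phi\|\to0$.

The mixed trace is the scalar product of $\iota1$ with $f_1(M)e^{-(t_1-t_2)\cH}f_2(M)\cdots\iota f_r$. All these operators are bounded uniformly in $N$, and $f(M)\iota\phi=\iota(f\phi)$. We conclude by approximating, at each step, by a finite sum of eigenfunctions.
\end{proof}

\subsection{Reduction to a differential equation}\label{ODE}

Let $\phi$ be a real eigenfunction of a level, and put
\[
b=B\phi,\qquad R=2(V-\eps)=Q+\kappa .
\]
Lemma \ref{comm} gives $Bb=R\phi+\alpha$ and $Hb=\lambda b+V'\phi$. With \eqref{H}, we obtain a closed local system:
\begin{equation}\label{in}
\boxed{\;b'=(\lambda+Y')\,\phi,\qquad R\phi'+V'\phi=(\lambda+Y')\,b.\;}
\end{equation}
The functions
\begin{equation}\label{FU}
F=b-y\phi=F_\phi,\qquad U=R\phi-yb=F_b-\alpha
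\end{equation}
are holomorphic in $\C\setminus J$, with $F=O(z^{-2})$ and $U(\infty)=-\alpha$. In terms of them \eqref{in} reads
\begin{equation}\label{out}
U'=(\lambda+W')\,F,\qquad RF'+V'F=(\lambda+W')\,U .
\end{equation}
It follows that $U^2-RF^2=-\kappa\,(b^2-R\phi^2)$ is constant.

Since $\BK{\phi,R\phi}=-\BK{b,b}\le0$, there is a point of $J$ where $R\phi^2<0$. Hence $\eps>\min_JV$, and the constant $b^2-R\phi^2$ is positive. We normalize $\phi$ so that
\begin{equation}\label{Pell}
b^2-R\phi^2=1,\qquad U^2-RF^2=-\kappa .
\end{equation}

\section{Algebraic geometry of the spectral curves}\label{AG}

In this section $\lambda\in\C$ is arbitrary. We call $\eps$ {\it regular} if $\operatorname{Im}\eps\ge0$, $\eps\ne E$, and $\eps$ is not a critical value of $V$.

\subsection{Periods}

For regular $\eps$, the compactified curve
\begin{equation}
\cE_\eps:\qquad w^2=R(z)=2(V(z)-\eps)
\end{equation}
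has genus one, with holomorphic form $du=dz/w$. The form $s\,du$ has poles only at infinity. It has no residues: for a cubic there is a single pole, and for a quartic this is clear after a translation removing the cubic term.

If $u$ is measured from the pole, then $s\sim u^{-2}$ for a cubic, and $s\sim\frac12u^{-2}$ at both poles for a quartic. So, for a symplectic basis of cycles, the Riemann bilinear identity gives Legendre's relation
\begin{equation}\label{Leg}
\oint_{\mathcal A}du\oint_{\mathcal B}s\,du-\oint_{\mathcal B}du\oint_{\mathcal A}s\,du=\pm2\pi i .
\end{equation}

\subsection{Integrals over the Fermi sea}

For $\operatorname{Im}\eps>0$ and $z\notin J$ we define
\begin{equation}
G=\iint_D\frac{dx\,d\xi}{2\pi(\eps-h)},\qquad
S=\iint_D\frac{s(x)\,dx\,d\xi}{2\pi(\eps-h)},\qquad
\Gamma(z)=\iint_D\frac{dx\,d\xi}{2\pi(\eps-h)(z-x)} .
\end{equation}
For real regular $\eps$ we take the values at $\eps+i0$. Indeed, these are Cauchy transforms in $h$ of integrals over classical orbits. Such integrals are analytic in $h$ away from the critical values, so $G$, $S$ and $\Gamma$ continue analytically through every real regular $\eps$.

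\begin{lemma}\label{red}
Let $\ell(z)=\lambda+G\,s(z)-S$. Then
\begin{equation}\label{ell}
\lambda+W'=\ell-\tfrac12\,(R\,\Gamma'+V'\Gamma),
\qquad\text{that is}\qquad
(\lambda+W')\,du=\ell\,du-\tfrac12\,d(w\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
Insert $2(V(z)-V(x))=R(z)+\xi^2+2(\eps-h)$ in \eqref{EM}. We get
\[
\frac{2(\eps-h)}{(z-x)^2}
=\big(R(z)\partial_z+V'(z)\big)\frac1{z-x}
-\big(\xi\partial_x-V'(x)\partial_\xi\big)\frac{\xi}{z-x}-2s(z)+2s(x).
\]
Divide by $2\pi(\eps-h)$ and integrate over $D$. The left side gives $-2W'(z)$. The second term on the right is a derivative along the classical flow. That flow preserves $D$, $h$ and the area, so this term integrates to zero.
\end{proof}

\subsection{Monodromy}

Cover $\cE_\eps$ by two open sets, one above a neighborhood of $J$ and one above the complement of $J$ in the sphere. We look for a function $\Psi$ on the first and a function $\Phi$ on the second, with
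\begin{equation}\label{flat}
d\Psi=(\lambda+Y')\,\Psi\,du,\qquad d\Phi=(\lambda+W')\,\Phi\,du,\qquad\Phi=(w-y)\,\Psi .
\end{equation}
Both coefficients are holomorphic, at the branch points and at infinity included. The factor $w-y$ does not vanish, because $(w-y)(w+y)=\kappa$. The three equations are compatible, because $d\log(w-y)=-y'\,du$. So \eqref{flat} has a one dimensional space of local solutions at every point of $\cE_\eps$.

\begin{lemma}\label{mono}
For regular $\eps$, the monodromy of \eqref{flat} along a cycle $c$ is $\exp\oint_c\ell\,du$. It is trivial for all $c$ if and only if there is $\gamma\in H_1(\cE_\eps,\Z)$ with
\begin{equation}\label{cond}
G=\oint_\gamma du,\qquad\lambda=S-\oint_\gamma s\,du .
\end{equation}
\end{lemma}

\begin{proof}
If $\operatorname{Im}\eps>0$, then $R$ has no real root, and the preimage of $J$ is a disjoint union of arcs. We can move $c$ off these arcs and apply lemma \ref{red}. For real regular $\eps$ the formula follows by continuity, since the curve and the data in \eqref{flat} depend holomorphically on $\eps$.

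By \eqref{Leg}, a form $(c_0+c_1s)\,du$ is determined by its periods. Again by \eqref{Leg}, the period along $c$ of the form with $c_1=\oint_\gamma du$ and $c_0=-\oint_\gamma s\,du$ is $\pm2\pi i$ times the intersection number of $\gamma$ and $c$. These are therefore exactly the forms whose periods all lie in $2\pi i\Z$.
\end{proof}

\section{Solution of the Marchesini--Onofri Equation}\label{Sol}

By proposition \ref{basis}, the levels give the whole nonzero spectrum of $H$. At most finitely many of them fail to be regular, since the eigenspaces of $A_0$ are finite dimensional.

\begin{theorem}\label{main}
A real regular $\eps$ belongs to a level if and only if
\begin{equation}\label{quant}
\boxed{\;\iint_D\frac{dx\,d\xi}{2\pi(\eps+i0-h)}=\oint_\gamma\frac{dz}{w}\;}
\end{equation}
for some $\gamma\in H_1(\cE_\eps,\Z)$. The level is then unique and simple, and its energy is
\begin{equation}\label{energy}
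\boxed{\;\lambda=\frac1{12}\left(\iint_D\frac{V''(x)\,dx\,d\xi}{2\pi(\eps+i0-h)}-\oint_\gamma\frac{V''(z)\,dz}{w}\right).\;}
\end{equation}
On each interval of $J$, its eigenfunction, normalized by \eqref{Pell}, is
\begin{equation}\label{eigf}
\phi(x)=\pm\frac1{w(x)}\,\sinh\int_e^x\big(\lambda+Y'(z)\big)\frac{dz}{w}.
\end{equation}
Here $e$ is any root of $R$ in that interval or outside $J$, and $Y$ is continued along the path. The norm of the eigenfunction is
\begin{equation}\label{norm}
\BK{\phi,\phi}=\frac{E-\eps}{2}\;\frac{d}{d\eps}\Big(G-\oint_\gamma du\Big).
\end{equation}
\end{theorem}

Thus the eigenfunctions have exactly the WKB form, provided that the classical momentum is taken at the energy $\eps$ and not at the Fermi energy. We now prove the theorem.

\subsection{Spectrum and eigenfunctions}

Given a level, put $\Psi=b+w\phi$ and $\Phi=U+wF$. By \eqref{in}, \eqref{FU} and \eqref{out}, this is a nonzero global solution of \eqref{flat}. Lemma \ref{mono} gives \eqref{quant} and \eqref{energy}. The cycle $\gamma$ is determined by its period, so $\eps$ determines $\lambda$. The level is simple, because a solution of \eqref{flat} is unique up to a factor.

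Conversely, assume \eqref{quant} and define $\lambda$ by \eqref{energy}. Then \eqref{flat} has a nonzero global solution. Splitting it into parts even and odd in $w$, write $\Psi=b+w\phi$ and $\Phi=U+wF$. Here $b,\phi\in\cO$, and $U,F$ are holomorphic in $\C\setminus J$. The last equation of \eqref{flat} says that $F=b-y\phi$ and $U=R\phi-yb$.

At infinity $U$ and $wF$ are bounded. As $F$ is single valued and $\deg R\ge3$, this gives $F=O(z^{-2})$. By (L), $b=B\phi$, and in particular $\phi\ne0$. Moreover $\BK{1,\phi}=0$. Applying (L) to $U-U(\infty)$ gives $B^2\phi=R\phi-U(\infty)$, that is $A_0\phi=\kappa\phi$. The even part of the first equation of \eqref{flat} is $H\phi=\lambda\phi$. So $\lambda$ is real and $(\eps,\lambda)$ is a level.

By \eqref{Pell}, $\Psi(z,w)\Psi(z,-w)=1$. This persists when $\Psi=\Phi/(w-y)$ is continued away from $J$, so $\Psi=\pm1$ at $e$. Integrating \eqref{flat} from $e$ gives \eqref{eigf}. When there are two intervals, the relation $\Psi=\Phi/(w-y)$ fixes the relative sign.

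\subsection{Norms}

From \eqref{FU} and \eqref{Pell} we have $FU=(R+Q)\,b\phi-y\,(2R\phi^2+1)$. Integrate over a contour close to $J$, which encloses only those roots of $R$ that lie on $J$:
\[
\BK{\phi,\phi}=-\frac1{2\pi i}\oint y\phi^2\,dz
=\frac1{2\pi i}\oint\left(\frac{FU-W}{2R}+\frac{Y-(R+Q)\,b\phi}{2R}\right)dz .
\]
We compute the first term by residues outside the contour, and the second by residues inside. At a root $e$ of $R$ we have $Q=-\kappa$. Equations \eqref{in}, \eqref{out} and \eqref{Pell} give $FU=-2\kappa(\lambda+W')/R'$ at $e\notin J$, and $b\phi=2(\lambda+Y')/R'$ at $e\in J$. Therefore
\begin{equation}\label{res}
\BK{\phi,\phi}=\sum_{R(e)=0}\left(\frac{\kappa\,(\lambda+W'(e))}{R'(e)^2}+\frac{W(e)}{2R'(e)}\right),
\end{equation}
with $Y$ in place of $W$ when $e\in J$.

For $e$ near $J$ but not on it, this replacement changes nothing, since $y'=-R'y/(2\kappa)$ at $e$. So the right side of \eqref{res} is holomorphic in $\eps$ at fixed $\lambda$, and we may transform it assuming $\operatorname{Im}\eps>0$. By \eqref{ell} it equals
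\begin{equation}\label{two}
\kappa\sum_e\frac{\ell(e)}{R'(e)^2}+\sum_e\frac{2W(e)-\kappa\Gamma(e)}{4R'(e)} .
\end{equation}
We have $\sum_e\big((x-e)R'(e)\big)^{-1}=1/R(x)$ and $\eps-h=-(R(x)+\xi^2)/2$. So the second sum is
\[
-\frac12\iint_D\frac1{R}\Big(\frac{\kappa}{R+\xi^2}+1\Big)\frac{dx\,d\xi}{2\pi}
=-\kappa\iint_D\frac{dx\,d\xi}{2\pi(R+\xi^2)^2}=\frac\kappa4\,\frac{dG}{d\eps}.
\]
For the first equality, integrate $\partial_\xi\big(\xi/(R+\xi^2)\big)$ in $\xi$, and use $R+\xi^2=\kappa$ on the boundary of $D$.

For the first sum in \eqref{two}, we return to the level, where $\ell(z)=s(z)\oint_\gamma du-\oint_\gamma s\,du$. Identity \eqref{EM} with $x=e$ reads
\[
d\Big(\frac w{z-e}\Big)=\Big(2s(z)-2s(e)-\frac{V'(e)}{z-e}\Big)du .
\]
Hence $\oint_\gamma du/(z-e)=-4\ell(e)/R'(e)$, and
\[
\frac{d}{d\eps}\oint_\gamma du=\oint_\gamma\frac{du}{R}=-4\sum_e\frac{\ell(e)}{R'(e)^2}.
\]
Since $\kappa=2(E-\eps)$, we obtain \eqref{norm}. This proves theorem \ref{main}.

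\section{The quartic oscillator}\label{Quartic}

We now take the model of \cite{BIPZ},
\[
V(x)=\tfrac12mx^2+gx^4,\qquad m\ge0,\quad g>0 .
\]
All levels have $\eps>0$, so they are all regular. Let ${\bf K}$ and ${\bf E}$ be the complete elliptic integrals. For $h>0$ put
\[
a_h=(m^2+16gh)^{1/4},\qquad k_h^2=1-k_h'^{\,2}=\frac12\Big(1+\frac m{a_h^2}\Big),\qquad
\eta(k)=\frac{{\bf E}(k)}{2{\bf K}(k)}-\frac14,
\]
\[
\nu(h)=\frac1\pi\int_{V<h}\frac{dx}{\sqrt{2(h-V)}}=\frac{2{\bf K}(k_h')}{\pi a_h},\qquad
\tau(h)=\int_{V>h}\frac{dx}{\sqrt{2(V-h)}}=\frac{2{\bf K}(k_h)}{a_h}.
\]

\subsection{The levels}

\begin{theorem}\label{levels}
For each $n\ge1$, the function
\begin{equation}
\Theta_n(\eps)=\pv\int_0^E\frac{\nu(h)\,dh}{\eps-h}-n\,\tau(\eps)
\end{equation}
has exactly one zero $\eps_n$ in $(0,E)$ if $n$ is odd, and in $(E,\infty)$ if $n$ is even. The nonzero eigenvalues of $H$, counted with multiplicity, are
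\begin{equation}\label{lamn}
\lambda_n=\pv\int_0^E\nu(h)\,\frac{a_h^2\,\eta(k_h')+a_{\eps_n}^2\,\eta(k_{\eps_n})}{\eps_n-h}\,dh,\qquad n\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
The curve $\cE_\eps$ is uniformized by $z=(2g)^{-1/2}a_\eps\operatorname{ds}(a_\eps u,k_\eps)$. Its periods are therefore generated by $2\tau$ and $\tau+i\pi\nu$. We have $G=\int_0^E\nu(h)\,dh/(\eps+i0-h)$, whose imaginary part is $0$ for $\eps>E$ and $-\pi\nu(\eps)$ for $\eps<E$. So \eqref{quant} means that $\operatorname{Re}G/\tau$ is an even integer in the first case, and an odd integer in the second.

Let $x(v)>0$ be the inverse function of $V$. Then
\begin{equation}\label{tau}
\tau(\eps)=\sqrt2\int_0^\infty x'(\eps+v)\,\frac{dv}{\sqrt v},\qquad
\eps\,\tau(\eps)=\sqrt2\int_1^\infty\frac{(\eps v)^{3/2}\,x'(\eps v)}{v^{3/2}\sqrt{v-1}}\,dv .
\end{equation}
The first expression decreases with $\eps$, because $V$ is convex. The second increases, because $VV''\le\frac32V'^2$.

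On $(E,\infty)$ the function $\eps G$ is strictly decreasing. Hence $G/\tau$ decreases strictly there, from $+\infty$ to $0$.

For $\eps<E$, integrate $1/(2\pi(\eps+i0-h))$ over the whole phase plane, first in $\xi$. The real part of the result is $-\tau(\eps)$, and so
\[
\frac{\operatorname{Re}G}{\tau}+1=\frac1{\tau(\eps)}\int_E^\infty\frac{\nu(h)\,dh}{h-\eps}.
\]
This increases strictly on $(0,E)$, from $0$ to $+\infty$. We have thus found all the levels.

Since $\lambda$ is real, \eqref{energy} gives $\lambda=\operatorname{Re}S-\sigma\operatorname{Re}G$, where $\sigma$ is the integral of $s\,du$ over the period $2\tau$, divided by $2\tau$. Here $s=m/12+gz^2$. The corresponding mean of $\operatorname{ds}^2$ is $k'^{\,2}-{\bf E}/{\bf K}$, so $\sigma=-m/6-a_\eps^2\eta(k_\eps)$. The classical orbit of energy $h$ is $x=(2g)^{-1/2}a_hk_h'\operatorname{cn}(a_ht,k_h')$, and the mean of $s$ on it is $-m/6+a_h^2\eta(k_h')$. This gives \eqref{lamn}.
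\end{proof}

\subsection{Correlation functions}

Put $\lambda_0=0$ and $\zeta_n=|\Theta_n'(\eps_n)|^{-1/2}$. Define a symmetric matrix $X$, indexed by $0,1,2,\dots$, by
\begin{equation}\label{X}
X_{0n}=\sqrt{\frac2{gT}}\;\zeta_n,\qquad
X_{jn}=\sqrt{\frac2g}\;\frac{\zeta_j\,\zeta_n}{\eps_j-\eps_n}\qquad(n\text{ odd},\ j\ge2\text{ even}),
\end{equation}
the entries with indices of equal parity being zero.

\begin{theorem}
The matrix $X$ represents multiplication by $x$ in an orthonormal eigenbasis of $H$. Consequently, for $t_1>\dots>t_r$,
\begin{equation}
\lim_{N\to\infty}\BK{\frac1N\tr M(t_1)\cdots M(t_r)}
=\sum_{n_1,\dots,n_{r-1}\ge0}X_{0n_1}X_{n_1n_2}\cdots X_{n_{r-1}0}\prod_{i=1}^{r-1}e^{-\lambda_{n_i}(t_i-t_{i+1})},
\end{equation}
read as a product of bounded matrices. In particular the planar propagator is
\begin{equation}\label{prop}
\boxed{\;\lim_{N\to\infty}\BK{\frac TN\tr M(t)M(0)}=\frac2g\sum_{n\ \mathrm{odd}}\frac{e^{-\lambda_n|t|}}{\Theta_n'(\eps_n)}\,.\;}
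\end{equation}
\end{theorem}

\begin{proof}
Let $\beta=\BK{x,\phi}$, so that $F\sim\beta/z^2$. At infinity, \eqref{Pell} becomes $\alpha^2-2g\beta^2=-\kappa$. Each level is simple, so $\phi$ is even or odd. If it is even, then $\beta=0$ and $\kappa<0$. If it is odd, then $\alpha=0$ and $\kappa>0$. Thus $\phi_n$ has the parity of $n$.

By \eqref{norm}, $\BK{\phi_n,\phi_n}=\kappa_n\Theta_n'(\eps_n)/4$. Rescale $\phi_n$ to unit norm, with a suitable sign. Then $\alpha_j=2\zeta_j$ for even $j$, and $\beta_n=\sqrt{2/g}\,\zeta_n$ for odd $n$. With $\phi_0=T^{-1/2}$, this gives $X_{0n}$.

The commutator $[x,A]$ has kernel $Y(x)-Y(x')$, so its compression to $1^\perp$ is zero. By \eqref{joint} this means
\[
(\kappa_n-\kappa_j)\BK{\phi_j,x\phi_n}=\alpha_j\beta_n-\alpha_n\beta_j ,
\]
which gives $X_{jn}$. The rest is proposition \ref{planar}.
\end{proof}

\subsection{The potential $gx^4$}

For $m=0$ everything is elementary. We have $k_h^2=1/2$, and Legendre's relation gives $\eta=\pi/(8{\bf K}^2)$. Put $\eps=Er^4$ and $L=\log|(1+r)/(1-r)|$. The substitution $h=Ev^4$ gives
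\[
\pi\operatorname{Re}G/\tau=\pv\int_0^1\frac{4rv^2\,dv}{r^4-v^4}=L-2\arctan(1/r).
\]
So the $n$th level is given by
\begin{equation}
\cos L_n\cosh L_n=1,\qquad n\pi<L_n<(n+1)\pi,
\end{equation}
with $r_n=\tanh(L_n/2)$ for odd $n$ and $r_n=\coth(L_n/2)$ for even $n$. Let $\omega=1/\nu(E)$ be the classical frequency at the Fermi energy. The same substitution in \eqref{lamn}, and differentiation of $\Theta_n$, give
\begin{equation}
\lambda_n=\frac\omega\pi\,(r_nL_n-2),\qquad\zeta_n^2=\omega E\,r_n^4\,|1-r_n^4| .
\end{equation}

As a numerical check, take $g=E=1/2$. Then $\omega=1.198140$, $L_1=4.730041$ and $\lambda_1=1.009618$. The first three weights in \eqref{prop} are $0.1522298$, $0.0003215$ and $0.0000006$. They add up to $\int\rho\,x^2\,dx=0.152552$, as they should.

\section{The cubic potential and its critical point}\label{Cubic}

Up to affine changes of $x$ and of the energy, and a choice of the unit of time, a cubic well is
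\[
V(x)=\tfrac12(x^3-x^2),\qquad E=-\mu,\qquad0<\mu<\tfrac2{27}.
\]
The maximum is at $0$, with $V''(0)=-1$ as in \cite{KLM}. The bottom of the well has energy $-2/27$, and $J\subset(0,1)$. The $c=1$ critical point is $\mu=0$.

\subsection{The levels}

For $\eps>E$, consider the real cycle of $\cE_\eps$ lying above $[e,\infty]$, where $e$ is the largest real root of $R$. In this section $\tau(\eps)=2\int_e^\infty dz/w$ is its period, and $\sigma(\eps)=\tau^{-1}\oint s\,du$ along it. For small $\eps$ this cycle is homologous to a fixed circle around $z=0$. So $\tau$ and $\sigma$ are analytic at $\eps=0$, with $\tau(0)=2\pi$ and $\sigma(0)=s(0)=-1/12$. We put
\[
\lambda(\eps)=S-\sigma G .
\]

\begin{theorem}\label{cub}
For each $n\ge1$, the equation $G(\eps)=n\tau(\eps)$ has exactly one solution $\eps_n>E$. The nonzero eigenvalues of $H$ are $\lambda_n=\lambda(\eps_n)$. They are simple and increase with $n$.
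\end{theorem}

\begin{proof}
For $-2/27<\eps<E$ the period lattice is rectangular, and $\operatorname{Im}G$ is half of its imaginary generator, up to sign. So there is no level there. For $\eps>E$, $G$ is real and the real periods are $\tau\Z$. For $\eps\ne0$, theorem \ref{main} thus says that the levels are given by $G\in\tau\Z$, with energy $\lambda(\eps)$.

Let us check that this remains true at $\eps=0$. There $w=zq$ with $q^2=z-1$, and section \ref{ODE} and lemma \ref{red} still apply. For a level, \eqref{out} and \eqref{Pell} at $z=0$ give $\lambda+W'(0)=0$. By \eqref{ell} this means $\ell(0)=0$, that is $\lambda=\lambda(0)$. Then $\ell\,du=G\,dq/2$, and $\Phi=U+wF$ is proportional to $\exp\frac12(Gq-w\Gamma)$. The function $F$ is regular at $z=0$ exactly when $\Phi$ takes equal values at $q=\pm i$, that is when $G\in2\pi\Z$. Conversely, if $G\in2\pi\Z$, this $\Phi$ defines a global solution of \eqref{flat} on the $q$-sphere, and the argument of section \ref{Sol} produces an eigenfunction.

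The function $(\eps+\frac2{27})\,G$ is strictly decreasing. The function $(\eps+\frac2{27})\,\tau$ is increasing and $\tau$ is decreasing, as in \eqref{tau}, because $V+\frac2{27}=\frac12(v^2+v^3)$ with $v=x-\frac23$. So $G/\tau$ decreases strictly from $+\infty$ to $0$.

Finally, by lemma \ref{red}, $\lambda(\eps)$ is the mean of $-W'$ for the probability $2\,dz/(\tau w)$ on $[e,\infty)$. The function $-W'$ is strictly decreasing there. The mass of each half line $[z,\infty)$ increases with $\eps$. Hence $\lambda(\eps)$ is strictly decreasing.
\end{proof}

\subsection{Regge law and long strings}

\begin{theorem}
Fix $C>0$, and put $\hat\lambda_n=\lambda_n+\frac3\pi-\frac1{2\pi}\log\frac{32}\mu$. Uniformly for small $\mu$ and for the levels with $\hat\lambda_n\le C$,
\begin{equation}\label{Regge}
\Big(\lambda_n+\frac3\pi\Big)^2=2n+\frac56+\int_{-\infty}^{\hat\lambda_n}t\,(1+\coth\pi t)\,dt
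+O\big((1+\lambda_n)^3e^{-2\pi\lambda_n}\big).
\end{equation}
Each $\lambda_n$ has a limit at the critical point, and
\begin{equation}\label{Regge0}
\lim_{\mu\to0}\lambda_n=\sqrt{2n+\tfrac56}-\frac3\pi+O\big(n\,e^{-2\pi\sqrt{2n}}\big).
\end{equation}
\end{theorem}

The main term of \eqref{Regge0} is the semiclassical formula of \cite{KLM}. The integral in \eqref{Regge}, multiplied by $-\pi$, is the long string scattering phase of \cite{Mal,Fid}.

\begin{proof}
Put $\delta=\eps-E$. Let $\nu(-v)$ and $\tilde\nu(-v)$ be the integrals of $dt/2\pi$ and of $(s+\frac1{12})\,dt/2\pi=x\,dt/8\pi$ over the orbit of energy $-v$. These are complete elliptic integrals, and the separatrix is $x=\cosh^{-2}(t/2)$. Their classical expansions are
\[
2\pi\nu(-v)=\log(32/v)+\nu_1(v),\qquad2\pi\tilde\nu(-v)=1+\nu_2(v),
\]
with $\nu_i(0)=0$ and $\nu_i'(v)=O(|\log v|)$. We insert them in
\[
G=\int_0^{2/27-\mu}\frac{\nu(-\mu-v)}{v+\delta}\,dv,\qquad
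\lambda(\eps)=\int_0^{2/27-\mu}\frac{\tilde\nu(-\mu-v)}{v+\delta}\,dv-\Big(\sigma+\frac1{12}\Big)G .
\]
Suppose that $\delta\to0$ with $\mu/\delta\ge0$ bounded. Then $\sigma+\frac1{12}=O(\delta)$, and the terms with $\nu_i$ contribute constants, up to $O(\delta\log^2\delta)$. So, for two constants $c_1$ and $c_2$,
\begin{align}
2\pi G&=\frac12\log^2\frac{32}\delta+c_1-\int_0^\infty\frac{\log(1+\mu/v)}{v+\delta}\,dv+O(\delta\log^2\delta),\label{Gas}\\
2\pi\lambda(\eps)&=\log\frac{32}\delta+c_2+O(\delta\log^2\delta).\label{las}
\end{align}

We find the constants from two special cases. In both, we split an integral at a point $x_0$ with $\sqrt\delta\ll x_0\ll1$. For $\delta=\mu$, that is $\eps=0$, we have
\[
\pi\lambda(0)=-\pi W'(0)=\int_J\frac{\sqrt{x^2-x^3-2\mu}}{x^2}\,dx
=\Big(\log\frac{2x_0}{\sqrt{2\mu}}-1\Big)+\Big(\log\frac4{x_0}-2\Big)+o(1).
\]
Hence $c_2=-6$. For $\mu=0$, integrate first over $\xi$ in $G$. With $p=x\sqrt{1-x}$,
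\[
\pi G=2\int_0^1\operatorname{arcsinh}\Big(\frac p{\sqrt{2\delta}}\Big)\frac{dx}{\sqrt{p^2+2\delta}}\,.
\]
Take $x_0=\delta^{1/4}$. The part $x<x_0$ gives $\log^2(2x_0/\sqrt{2\delta})+o(1)$. In the other part put $x=\cosh^{-2}(t/2)$, so that $dx/p=-dt$ and $p=4e^{-t}(1-e^{-t})(1+e^{-t})^{-3}$. Since
\[
\int_0^\infty\log\frac{1-e^{-t}}{(1+e^{-t})^3}\,dt=-\frac{5\pi^2}{12},
\]
the total is $\pi G=\frac14\log^2(32/\delta)-5\pi^2/6+o(1)$. Hence $c_1=-5\pi^2/3$.

The integral in \eqref{Gas} depends only on $\theta=\frac1{2\pi}\log(\mu/\delta)$, and it tends to $0$ as $\theta\to-\infty$. After an integration by parts, its derivative in $\theta$ is
\[
2\pi\int_0^\infty\frac{dv}{(v+1)(v+e^{-2\pi\theta})}=2\pi^2\,\theta\,(1+\coth\pi\theta).
\]

Now consider a level with $\hat\lambda_n\le C$. By \eqref{las} and the monotonicity of $\lambda(\eps)$, the ratio $\mu/\delta$ is bounded. If $\delta$ is bounded below, then $n$ and $\lambda_n$ are bounded, and \eqref{Regge} is trivial. For small $\delta$ we have $n=G/\tau$ with $\tau=2\pi+O(\delta)$, and $\theta=\hat\lambda_n+O(\delta\log^2\delta)$. Eliminating $\delta$ between \eqref{Gas} and \eqref{las} gives \eqref{Regge}.

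For $\eps>0$, the functions $G$ and $\lambda(\eps)$ converge locally uniformly as $\mu\to0$, and the limit of $G/\tau$ still decreases strictly from $+\infty$ to $0$. So $\eps_n$ and $\lambda_n$ converge, and \eqref{Regge0} follows from \eqref{Regge}.
\end{proof}

\section{Conclusion}\label{Concl}

For cubic and quartic potentials, the planar adjoint sector of matrix quantum mechanics is solvable by quadratures. A single spectral curve is not enough: the solution uses the whole family $w^2=2(V(z)-\eps)$, and a period condition selects one curve for each level. This determines the time-ordered mixed traces of the continuous chain.

In the general case, theorem \ref{main} leaves aside the finitely many levels, if there are any, for which $\eps$ is a critical value of $V$. In sections \ref{Quartic} and \ref{Cubic} the lists of levels are complete.

Our results concern the planar limit in the ground state. We have not computed the corrections in $1/N$, nor the traces whose factors are not in time order. The closed chain, where $O(N^2)$ adjoint quanta are present and a Kosterlitz--Thouless transition is expected \cite{GK}, also remains open. For potentials of degree $5$ or more, identity \eqref{EM} fails, and a new idea is needed.

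\end{document}
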